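# The Chern–Simons–Yang–Mills expansion of the spectral action without unitality or finite summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Nuland and van Suijlekom expanded the fluctuated spectral action of a unital, finitely summable spectral triple in Chern–Simons and Yang–Mills terms, and left the non-unital case open. We prove the expansion for arbitrary spectral triples. We assume only that $f$ is entire and that $\|f(D+w)\|$ and $\|af(D+w)\|_1$ are locally bounded in $w\in\mathbb C$, for each $a$ in the algebra. We prove a converse, which determines exactly the admissible functions for $s$-summable triples. For functions holomorphic near the spectrum we obtain a sharp convergence criterion. Finally, we show that the odd cocycle in the expansion is an entire coboundary.

## 1. Introduction

### 1.1 The expansion

Let $D$ be a self-adjoint operator in a separable Hilbert space $\mathcal H$. Let $\mathcal A\subset B(\mathcal H)$ be a $*$-algebra such that each $a\in\mathcal A$ preserves $\operatorname{dom}D$ and $\delta a:=[D,a]$ is bounded. This covers every spectral triple, unital ($1\in\mathcal A$) or not. Put
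$$\mathcal A^+=\mathcal A+\mathbb C1,\qquad \mathcal M=\operatorname{span}\{a\,\delta b:\ a,b\in\mathcal A^+\}.$$
Then $\mathcal M$ is an $\mathcal A^+$-bimodule. We write $\Omega^\bullet$ for the universal differential forms over $\mathcal A^+$, with $d1=0$, and $\|\cdot\|_1$ for the trace norm.

Let $T_n$ be the multiple operator integral with respect to $D$ whose symbol is the divided difference $f^{[n]}$. We construct it in §2. Following [1], set
$$\langle V_1,\dots,V_n\rangle=\sum_{j=1}^n\operatorname{Tr}T_n(V_j,\dots,V_n,V_1,\dots,V_{j-1}),$$
$$\phi_n(a_0,\dots,a_n)=\langle a_0\delta a_1,\delta a_2,\dots,\delta a_n\rangle,\qquad \psi_{2k-1}=\phi_{2k-1}-\tfrac12B_0\phi_{2k},$$
where $B_0\phi=\phi(1,\cdot,\dots,\cdot)$. Write $\int_\phi a_0da_1\cdots da_n=\phi(a_0,\dots,a_n)$.

For $A=\sum_ja_j\,db_j\in\Omega^1$ put
$$V=\sum_ja_j\,\delta b_j,\qquad F_t=t\,dA+t^2A^2,\qquad F=F_1,\qquad \mathrm{cs}_{2k-1}(A)=\int_0^1AF_t^{k-1}\,dt .$$
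For self-adjoint $V$, the expansion in question is
$$\operatorname{Tr}\big(f(D+V)-f(D)\big)=\sum_{k=1}^\infty\Big(\int_{\psi_{2k-1}}\mathrm{cs}_{2k-1}(A)+\frac1{2k}\int_{\phi_{2k}}F^k\Big).\tag{1}$$

### 1.2 Previous results

Connes and Chamseddine [2] found a formula of this type for the scale-invariant part of the spectral action in dimension at most four.

The best previous result on (1) that I know is due to van Nuland and van Suijlekom [1]. For $s\in\mathbb N$, let $\mathcal E^{s,\gamma}$ consist of the smooth $f$ such that, for some $C$,
$$\big\|\big((f\cdot(x-i)^m)^{(n)}\big)^\wedge\big\|_{L^1}\le C^{n+1}\,n!^{\gamma}\qquad(0\le m\le s,\ n\ge0).$$
They assume that the triple is **unital**, that $(D-i)^{-s}$ is **trace class**, and that $f\in\mathcal E^{s,\gamma}$. They prove (1) for all $A$ if $\gamma<1$, and for sufficiently small $A$ if $\gamma=1$. For $\gamma<1$ they also show that
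$$\tilde\psi_{2k-1}=(-1)^{k-1}\frac{(k-1)!}{(2k-1)!}\,\psi_{2k-1}$$
is an entire $(b,B)$-cocycle which pairs trivially with $K_1$. They leave the non-unital case open. Their later account [3] extends the algebraic part to abstract brackets, but keeps the same hypotheses for convergence.

Subsequent analytic work includes the following.

- Chattopadhyay, Pradhan and Skripka [4], extending Skripka [5], estimate Taylor remainders of fixed order for operators with $\tau$-compact resolvent.
- Hekkelman, McDonald and van Nuland [6] obtain asymptotic expansions for regular, finitely summable triples.
- Chattopadhyay, van Nuland and Pradhan [7] prove operator-norm convergence of the Taylor series for relatively bounded $V$. They also prove trace formulas of each fixed order under local Schatten conditions.

These papers allow rougher $f$ or unbounded $V$, which we do not consider. They do not address the convergence of (1).

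### 1.3 New results

For $0<r\le\infty$ let $U_r=\{z\in\mathbb C:\operatorname{dist}(z,\operatorname{spec}D)<r\}$. Our only hypothesis concerns scalar shifts of $D$.

> **$(\mathrm H_r)$** The function $f$ is holomorphic on $U_r$, and for all $\sigma<r$ and $a\in\mathcal A$,
> $$\sup_{|w|\le\sigma}\big(\|f(D+w)\|+\|a\,f(D+w)\|_1\big)<\infty .$$

No summability or regularity is imposed on the commutators $\delta a$. For $A=\sum_j a_j\,db_j$ put $\mu=\sum_j\|\delta a_j\|\,\|\delta b_j\|$.

**Theorem A.** *Assume $(\mathrm H_r)$. Then $T_n(V_1,\dots,V_n)$ is trace class for all $n\ge1$ and $V_i\in\mathcal M$. If $V=V^*$ and*
$$\frac{\|V\|}{r}+\frac{\mu}{r^2}<1,\tag{2}$$
*then $f(D+V)-f(D)$ is trace class and (1) holds. In particular, under $(\mathrm H_\infty)$ it holds for every $A$ with $V=V^*$.*

*More precisely, let $x>\|V\|/r$ and $y>\mu/r^2$ satisfy $x+y<1$. Then $\theta=y+x^2+xy<1$, and the $k$-th Chern–Simons term and the $k$-th Yang–Mills term are both $O(\theta^k)$.*

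We note two special cases.

**Non-unital, finitely summable triples.** For $s>0$, let $\mathcal F^s$ be the space of entire $f$ such that $(1+|z|)^s|f(z)|$ is bounded on every horizontal strip of finite width. If $a(1+D^2)^{-s/2}$ is trace class for all $a\in\mathcal A$, then every $f\in\mathcal F^s$ satisfies $(\mathrm H_\infty)$. An example is the Dirac operator on $\mathbb R^d$ with the Schwartz algebra and $s>d$ [8, Theorem 4.5].

If $f\in\mathcal E^{s,\gamma}$, Taylor's formula extends $f$ and $(z-i)^sf$ holomorphically, with bound $\sum_nC^{n+1}n!^{\gamma-1}|\operatorname{Im}z|^n$. Hence $\mathcal E^{s,\gamma}\subset\mathcal F^s$ for $\gamma<1$, and $\gamma=1$ gives $(\mathrm H_{1/C})$. So Theorem A contains the expansion theorem of [1] and settles its non-unital version. The function class is also strictly larger: elements of $\mathcal E^{s,\gamma}$ with $\gamma<1$ have finite order, while $e^{-z^2+\cos z}\in\mathcal F^s$ does not.

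**Infinite-dimensional triples.** If $ae^{-tD^2}$ is trace class for some $0<t<1$ and all $a\in\mathcal A$, then $f(z)=e^{-z^2}$ satisfies $(\mathrm H_\infty)$. An example is the word-length triple $(\mathbb C\Gamma,\ell^2\Gamma,D)$ of a group of exponential growth, which is not finitely summable.

To state the converse, let $\lambda=(\lambda_m)_{m\in\mathbb N}$ be any real sequence with $|\lambda_m|\to\infty$. Its *test triple* is
$$\mathcal A=\ell^\infty(\mathbb N,M_2(\mathbb C)),\qquad \mathcal H=\bigoplus_m\mathbb C^2,\qquad D=\bigoplus_m\operatorname{diag}(\lambda_m-1,\lambda_m+1).$$
Here $T_n$ is defined on $\mathcal M$ for any $f\in C^\infty(\mathbb R)$, block by block, by divided differences. We say that *the expansion holds for $(f,\lambda)$* if:

- $f(D)$ and all $T_n(V_1,\dots,V_n)$ with $V_i\in\mathcal M$ are trace class;
- for every Hermitian $A$, the operator $f(D+V)-f(D)$ is trace class and the series in (1) converges to its trace.

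**Theorem B.**

1. *Let $f\in C^\infty(\mathbb R)$. The expansion holds for $(f,\lambda)$ if and only if $f$ extends to an entire function satisfying $(\mathrm H_\infty)$ for the test triple of $\lambda$.*
2. *It holds for all $\lambda$ with $\sum_m(1+|\lambda_m|)^{-s}<\infty$ if and only if $f\in\mathcal F^s$. Thus $\mathcal F^s$ is exactly the class of smooth functions for which the spectral action exists and has the expansion (1) on all unital $s$-summable triples.*
3. *Condition (2) is sharp. Let $r,v,\mu>0$ satisfy $v/r+\mu/r^2>1$. There are a triple on $\mathbb C^3$, a function satisfying $(\mathrm H_r)$, and a Hermitian $A=\sum a_jdb_j$ with $\|V\|=v$ and $\sum\|\delta a_j\|\|\delta b_j\|=\mu$, for which the terms of (1) tend to $+\infty$.*

I do not claim that $(\mathrm H_\infty)$ is necessary for each individual triple; it clearly is not when $D$ commutes with $\mathcal A$. The case of equality in (2) is not treated.

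The last result strengthens the vanishing of the $K_1$-pairing in [1].

**Theorem C.** *Assume $(\mathrm H_r)$. Then $b\phi_{2k}=B\phi_{2k}=0$, and $\tilde\psi=(b+B)\tilde\chi$ for an explicit even cochain $\tilde\chi$. If $r=\infty$, both $\tilde\psi$ and $\tilde\chi$ are entire, so the class of $\tilde\psi$ in entire cyclic cohomology is zero.*

In the unital case, "entire" refers to the norm $\|a\|+\|\delta a\|$, as in [1]. The general definition is in §7.

**Methods and credit.** The analysis rests on a variant of the Helffer–Sjöstrand formula in which $\bar\partial$ falls on a regularized resolvent instead of on $f$. This localizes one factor in energy, so Schatten conditions on the resolvent are not needed. The cochains and their commutation rules come from [1]. The algebra in §4 is modelled on the description of cyclic cocycles by traces on the Cuntz algebra [9, 10]. The proof of Theorem C is a transgression computation in the style of Getzler and Szenes [11].

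## 2. Multiple operator integrals

Assume $(\mathrm H_r)$ in §§2–5. In particular, $f$ is bounded on $U_\sigma$ for each $\sigma<r$. We write $d^2z$ for Lebesgue measure on $\mathbb C$.

Call a norm-$C^1$ function $G:\mathbb C\to B(\mathcal H)$ *admissible* if:

- $G(z)\to0$ weakly as $|z|\to\infty$;
- $\bar\partial G$ vanishes outside $U_\sigma$ for some $\sigma<r$;
- $\int|(\xi,\bar\partial G(z)\eta)|\,d^2z\le C\|\xi\|\|\eta\|$ for all $\xi,\eta\in\mathcal H$.

For such $G$, the weak integral
$$I(G)=\frac1\pi\int f(z)\,\bar\partial G(z)\,d^2z$$
is a bounded operator. The admissible functions form a $B(\mathcal H)$-bimodule, and $I$ is a bimodule map.

**Lemma 1.** *If two admissible functions agree outside $U_\sigma$ for some $\sigma<r$, then $I$ takes the same value on them.*

*Proof.* Let $G$ be their difference. The function $u=f\cdot(\xi,G\eta)$, extended by zero, is $C^1$ on $\mathbb C$. It vanishes for $|\operatorname{Im}z|\ge\sigma$ and tends to zero at infinity. Moreover, $\bar\partial u=f\cdot(\xi,\bar\partial G\,\eta)$ is integrable. Green's theorem on $[-L,L]\times[-\sigma,\sigma]$, with $L\to\infty$, gives $\int\bar\partial u\,d^2z=0$. ∎

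Fix $0<\rho<\sigma<r$. Choose $\kappa\in C_c^\infty(\{|\zeta|<\sigma\})$ with $0\le\kappa\le1$ and $\kappa=1$ on $\{|\zeta|\le\rho\}$. Put
$$h(\zeta)=\frac{1-\kappa(\zeta)}{\zeta},\qquad \beta=\frac1\pi\bar\partial h .$$
Then $h$ is smooth with bounded derivatives, $|h|\le1/\rho$, and $\beta\in C_c^\infty(\{|\zeta|<\sigma\})$.

For a function $\alpha$ on $\mathbb C$ write $\alpha_z=\alpha(z-D)$. Outside $U_\sigma$ we have $h_z=(z-D)^{-1}$ and $\beta_z=0$. By dominated convergence, $h_z\to0$ strongly as $|z|\to\infty$.

The functions $h,\kappa,\beta$ are square integrable on the strip $\Sigma=\{|\operatorname{Im}z|\le\sigma\}$. For bounded continuous $\alpha\in L^2(\Sigma)$, the spectral theorem and invariance of $\Sigma$ under real translations give
$$\int_\Sigma\|\alpha_z\xi\|^2d^2z=\int_\Sigma\|\alpha_z^*\xi\|^2d^2z=\|\alpha\|_{L^2(\Sigma)}^2\|\xi\|^2.\tag{3}$$

For bounded $V_1,\dots,V_n$ let
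$$G_n(z)=h_zV_1h_z\cdots V_nh_z .$$
Number the factors $h_z$ from $0$ to $n$, and let $G_{n,j}$ be obtained by replacing the $j$-th one by $\beta_z$. Then $\bar\partial G_n=\pi\sum_jG_{n,j}$. For $n\ge1$, apply Cauchy–Schwarz and (3) to the two outer factors to get
$$\int|(\xi,G_{n,j}(z)\eta)|\,d^2z\le C\rho^{-n}\|V_1\|\cdots\|V_n\|\,\|\xi\|\|\eta\|,\tag{4}$$
with $C$ independent of $n$ and $j$. For $n=0$ the same bound follows from $\beta\in L^1$ and the spectral theorem. So $G_n$ is admissible, and we define
$$T_n(V_1,\dots,V_n)=I(G_n)=\sum_{j=0}^n\int f(z)\,G_{n,j}(z)\,d^2z .\tag{5}$$
By Lemma 1, this does not depend on $\rho,\sigma,\kappa$.

For $\lambda_0,\dots,\lambda_n\in\operatorname{spec}D$, Green's theorem gives
$$\frac1\pi\int f(z)\,\bar\partial\prod_ih(z-\lambda_i)\,d^2z=\frac1{2\pi i}\oint\frac{f(z)\,dz}{\prod_i(z-\lambda_i)}=f^{[n]}(\lambda_0,\dots,\lambda_n).$$
In particular $T_0=f(D)$. This identity also shows that, in the setting of [1], our $T_n$ is the operator integral used there. Indeed, the two agree on matrix units in an eigenbasis of $D$. By dominated convergence, both are weakly continuous along bounded, strongly convergent sequences of arguments.

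**Lemma 2.** *For $a\in\mathcal A^+$ we have $T_1(\delta a)=[f(D),a]$, and for $n\ge1$,*
$$\begin{aligned}
T_n(\dots,V_j,aV_{j+1},\dots)-T_n(\dots,V_ja,V_{j+1},\dots)&=T_{n+1}(\dots,V_j,\delta a,V_{j+1},\dots),\\
T_n(aV_1,\dots,V_n)-aT_n(V_1,\dots,V_n)&=T_{n+1}(\delta a,V_1,\dots,V_n),\\
T_n(V_1,\dots,V_n)a-T_n(V_1,\dots,V_na)&=T_{n+1}(V_1,\dots,V_n,\delta a).
\end{aligned}$$

*Proof.* Outside $U_\sigma$ we have the resolvent identity $h_za-ah_z=h_z\,\delta a\,h_z$. Apply Lemma 1. ∎

**Lemma 3.** *If $V=V^*$ and $\|V\|<r$, then $f(D+V)=\sum_{n\ge0}T_n(V,\dots,V)$ in operator norm.*

*Proof.* Take $\rho>\|V\|$ and put
$$G=\sum_{n\ge0}h_z(Vh_z)^n=(1-h_zV)^{-1}h_z.$$
The series and its first derivatives converge uniformly. By (4), $G$ is admissible and $I(G)=\sum_nT_n(V,\dots,V)$. Outside $U_\sigma$ we have $G(z)=(z-D-V)^{-1}$.

Let $\tilde h$ be constructed like $h$, with outer radius $\rho-\|V\|$. The spectrum of $D+V$ lies within distance $\|V\|$ of that of $D$. Therefore $\tilde G(z)=\tilde h(z-D-V)$ is admissible and equals $(z-D-V)^{-1}$ outside $U_\rho$. The case $n=0$ above, applied to $D+V$, gives $I(\tilde G)=f(D+V)$. Lemma 1 gives $I(G)=I(\tilde G)$. ∎

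## 3. The trace-norm estimate

For $a\in\mathcal A$ put
$$\nu(a)=\nu_\sigma(a)=\|a\|+\sup_{|w|\le\sigma}\big(\|af(D+w)\|_1+\|f(D+w)a\|_1\big).$$
This is finite, since normality of $f(D+w)$ gives $\|f(D+w)a\|_1=\|a^*f(D+w)\|_1$. Also $\nu(ab)\le\nu(a)\nu(b)$.

Because $a\,\delta b=\delta(ab)-(\delta a)b$, each $V\in\mathcal M$ has finite decompositions
$$V=\delta b+\sum_ia_iW_i=\delta c+\sum_iW_i'a_i',\qquad b,c,a_i,a_i'\in\mathcal A,\quad W_i,W_i'\in B(\mathcal H).\tag{6}$$
Let $N(V)$ be the infimum, over these decompositions, of
$$\|V\|+\nu(b)+\nu(c)+\sum_i\nu(a_i)\|W_i\|+\sum_i\nu(a_i')\|W_i'\|.$$

**Proposition 4.** *There is $C$, depending only on $\rho,\sigma,\kappa$, such that for $V_i\in\mathcal M$,*
$$\|T_n(V_1,\dots,V_n)\|_1\le C\rho^{-n}\sum_{j=1}^nN(V_j)\prod_{i\ne j}\|V_i\|\qquad(n\geq 1,\ n\ne2),$$
*and $\|T_2(V_1,V_2)\|_1\le CN(V_1)N(V_2)$.*

*Proof.* For a norm-continuous function $E$ vanishing outside $U_\sigma$, put
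$$\|E\|_f=\int|f(z)|\,\|E(z)\|_1\,d^2z .$$
If this is finite, then $\int fE\,d^2z$ has trace norm at most $\|E\|_f$.

*Step 1.* Let $K$ be trace class and let $\alpha,\alpha'\in L^2(\Sigma)$ be bounded and continuous. Then
$$\int_\Sigma\|\alpha_zK\alpha'_z\|_1\,d^2z\le\|\alpha\|_{L^2(\Sigma)}\|\alpha'\|_{L^2(\Sigma)}\|K\|_1.\tag{7}$$
For $K=|\xi\rangle\langle\eta|$ the integrand is $\|\alpha_z\xi\|\,\|(\alpha'_z)^*\eta\|$, so (7) follows from (3) and Cauchy–Schwarz. The singular value decomposition gives the general case.

*Step 2.* Put $\beta^\sharp(\zeta)=\zeta\beta(\zeta)$. For $g\in\{\beta,\beta^\sharp\}$, $\alpha\in\{h,\kappa\}$, $a\in\mathcal A$ and bounded $W$, we claim that
$$\|g_z\,aW\alpha_z\|_f+\|\alpha_zWa\,g_z\|_f\le C\nu(a)\|W\|.\tag{8}$$
The functions $g^w(\zeta)=g(\zeta)/(w-\zeta)$, for $|w|=\sigma$, form a bounded set in $L^2(\Sigma)$. Cauchy's formula on the circle of radius $\sigma$ about each point of $\operatorname{spec}D$ gives
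$$f(z)\,g_z=\frac1{2\pi i}\oint_{|w|=\sigma}g^w_z\,f(D+w)\,dw .$$
The two factors in the integrand commute. Insert this formula and apply (7) with $K=f(D+w)aW$, respectively $K=Waf(D+w)$. This proves (8).

*Step 3.* On $\operatorname{dom}D$ we have $\delta b=b(z-D)-(z-D)b$. Also $(z-D)h_z=1-\kappa_z$ and $(z-D)\beta_z=\beta_z^\sharp$. Hence
$$\beta_z\,\delta b\,h_z=\beta_zb-\beta_zb\kappa_z-\beta^\sharp_zbh_z,\qquad h_z\,\delta c\,\beta_z=-c\beta_z+\kappa_zc\beta_z+h_zc\beta_z^\sharp .$$
For $V\in\mathcal M$, choose decompositions (6) within a factor two of the infimum $N(V)$. By (8),
$$\beta_zVh_z=\beta_zb+E(z),\qquad h_zV\beta_z=-c\beta_z+E'(z),\qquad \|E\|_f+\|E'\|_f\le CN(V).\tag{9}$$
Multiply the first identity on the right by $Wh_z$, and the second on the left by $h_zW$. Applying (8) again gives
$$\|\beta_zVh_zWh_z\|_f+\|h_zWh_zV\beta_z\|_f\le CN(V)\|W\|.\tag{10}$$

*Step 4.* We estimate the terms of (5). If $j\le n-2$, then $G_{n,j}$ contains the factor $\beta_zV_{j+1}h_zV_{j+2}h_z$. If $j\ge2$, it contains $h_zV_{j-1}h_zV_j\beta_z$. In either case, apply (10) to that factor and bound the remaining factors in operator norm. The result is
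$$\|G_{n,j}\|_f\le C\rho^{-(n-2)}N(V_l)\prod_{i\ne l}\|V_i\|,$$
with $l=j+1$ or $l=j$. Each $l$ is used at most twice.

The remaining cases are $(n,j)=(1,0),(1,1),(2,1)$. Let $b_i,c_i,E_i,E_i'$ be the data in (9) for $V_i$. The three integrals are, respectively,
$$f(D)b_1+\int fE_1,\qquad -c_1f(D)+\int fE_1',\qquad -c_1f(D)b_2+\int f\,(E_1'b_2+h_zV_1E_2).$$
Each satisfies the stated bound. ∎

On a finite set $\mathcal V\subset\mathcal M$ we have $N(V)\le C\|V\|$. Since $\rho<r$ is arbitrary, polynomial factors in $n$ can be absorbed. Thus, for every $\rho<r$,
$$\|T_n(V_1,\dots,V_n)\|_1+|\langle V_1,\dots,V_n\rangle|\le C_{\mathcal V,\rho}\,\rho^{-n}\|V_1\|\cdots\|V_n\|\qquad(n\ge1,\ V_i\in\mathcal V).\tag{11}$$

## 4. A closed formula for the terms

### 4.1 Marked words

For $c\in\mathcal A^+$, $n\ge1$ and $V_i\in\mathcal M$, put
$$\{\underline c,V_1,\dots,V_n\}=\operatorname{Tr}\big(c\,T_n(V_1,\dots,V_n)\big).$$
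We regard this as a function of a cyclic word with one marked (underlined) letter, so rotating the letters does not change its value. By Lemma 2, for any two cyclically adjacent letters $P,Q$, marked or not,
$$\{\dots,P,aQ,\dots\}-\{\dots,Pa,Q,\dots\}=\{\dots,P,\delta a,Q,\dots\}.\tag{12}$$
Applying (12) twice gives
$$\{\dots,P,\underline1,aQ,\dots\}-\{\dots,Pa,\underline1,Q,\dots\}=\{\dots,P,\underline1,\delta a,Q,\dots\}+\{\dots,P,\delta a,\underline1,Q,\dots\}.\tag{13}$$
The bracket $\langle V_1,\dots,V_n\rangle$ is the sum over the $n$ ways of inserting $\underline1$ in the cyclic word $V_1,\dots,V_n$. It is therefore cyclic. By (12) and (13), it also obeys rule (12).

### 4.2 An algebra with a trace

Let $\mathcal Q$ be the quotient of the tensor algebra $\mathbb C\oplus\mathcal M\oplus\mathcal M^{\otimes2}\oplus\cdots$ by the relations
$$V\otimes aW=Va\otimes W+V\otimes\delta a\otimes W\qquad(a\in\mathcal A^+,\ V,W\in\mathcal M).$$
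Its unit is formal, and its product is induced by $\otimes$. By §4.1, the formulas
$$\tau(1)=0,\qquad \tau(V_1\otimes\dots\otimes V_n)=\langle V_1,\dots,V_n\rangle$$
define a trace on $\mathcal Q$.

For $n\ge1$ define a linear map $q:\Omega^n\to\mathcal Q$ by
$$q(a_0da_1\cdots da_n)=a_0\delta a_1\otimes\delta a_2\otimes\dots\otimes\delta a_n.$$
Then $\int_{\phi_n}\omega=\tau q(\omega)$, and $\int_{\psi_n}\omega=\tau q(\omega-\frac12d\omega)$ for odd $n$.

The next lemma reformulates a computation in [1, §4.4].

**Lemma 5.** *For forms $\omega,\eta$ of positive degree,*
$$q(\omega\eta)=\begin{cases}q(\omega)\,q(\eta)&\text{if }\deg\omega\text{ is even},\\ q(\omega)\,\big(q(\eta)-q(d\eta)\big)&\text{if }\deg\omega\text{ is odd}.\end{cases}$$

*Proof.* Let $\epsilon_n\in\{0,1\}$ be the parity of $n$. We claim that for $\omega\in\Omega^n$ and $W\in\mathcal M$,
$$q(\omega)\otimes aW=q(\omega a+\epsilon_n\,\omega\,da)\otimes W .$$
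For $n=1$ this is the defining relation. Assume it for $\omega\in\Omega^n$, and use $q(\omega\,dc)=q(\omega)\otimes\delta c$. Then
$$\begin{aligned}q(\omega\,dc)\otimes aW&=q(\omega)\otimes\big(\delta(ca)-c\,\delta a+\delta c\otimes\delta a\big)\otimes W\\&=q\big(\omega\,d(ca)-\omega c\,da+(1-\epsilon_n)\,\omega\,dc\,da\big)\otimes W ,\end{aligned}$$
which is the claim for $\omega\,dc$.

For $\eta=a\,db_1\cdots db_m$, the claim gives $q(\omega)q(\eta)=q(\omega\eta)+\epsilon_n\,q(\omega\,d\eta)$. Finally, $q(\omega\,d\eta)=q(\omega)q(d\eta)$ by the definition of $q$. ∎

Given $A\in\Omega^1$, define elements of $\mathcal Q$ by
$$X=q(A)=V,\qquad Y=q(dA)=\sum_j\delta a_j\otimes\delta b_j,\qquad \bar X=Y-X,$$
$$Z_t=1-(1-tX)(1-t\bar X)=tY+t^2X^2-t^2XY .$$

**Proposition 6.** *For $k\ge1$,*
$$\int_{\psi_{2k-1}}\mathrm{cs}_{2k-1}(A)=\int_0^1\tau\big((X-\tfrac12Y)Z_t^{k-1}\big)\,dt,\qquad \int_{\phi_{2k}}F^k=\tau(Z_1^k).\tag{14}$$
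*The $k$-th term of the series (1) equals*
$$S_k=\int_0^1\tau\big(X(1-t\bar X)Z_t^{k-1}\big)\,dt .\tag{15}$$

*Proof.* Write $Z=Z_t$ and $\bar Z=1-(1-t\bar X)(1-tX)$. Since $\tau$ is a trace and $\bar X$ commutes with $1-t\bar X$,
$$\tau(\bar Z^l)=\tau(Z^l),\qquad \tau(\bar X\bar Z^l)=\tau(\bar XZ^l).\tag{16}$$

By Lemma 5, $q(\omega A)=-q(\omega)\bar X$ for odd $\omega$. Hence $q(F_t)=tY-t^2X\bar X=Z$, and $q(F_t^l)=Z^l$. This proves the second formula in (14).

Next, $q(dF_t)=t^2(YX-XY)=Z-\bar Z$. It follows by induction that
$$q\big(d(F_t^l)\big)=Z^l-\bar Z^l .$$
Indeed, Lemma 5 gives
$$q\big(dF_t\,F_t^l+F_t\,d(F_t^l)\big)=(Z-\bar Z)\bar Z^l+Z(Z^l-\bar Z^l)=Z^{l+1}-\bar Z^{l+1}.$$
By (16), $\int_{\psi_{2l+1}}d(F_t^l)=0$. The Bianchi identity reads $d(F_t^l)=t(F_t^lA-AF_t^l)$. So for $t\ne0$ and $l\ge1$,
$$\begin{aligned}\int_{\psi_{2l+1}}AF_t^l=\int_{\psi_{2l+1}}F_t^lA&=\tau q\big(F_t^lA-\tfrac12d(F_t^l)A-\tfrac12F_t^l\,dA\big)\\&=\tau\big(Z^lX+\tfrac12(Z^l-\bar Z^l)\bar X-\tfrac12Z^lY\big)\\&=\tau\big((X-\tfrac12Y)Z^l\big).\end{aligned}$$
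For $l=0$ this equality is immediate. Integrating over $t$ proves the first formula in (14).

Finally, differentiating $\tau(Z_t^k)$ in $t$ gives
$$\frac1{2k}\tau(Z_1^k)=\int_0^1\tau\big((\tfrac12Y-tX\bar X)Z_t^{k-1}\big)\,dt.$$
Adding the Chern–Simons term gives (15). ∎

## 5. Proof of Theorem A

The first assertion is Proposition 4. Let $x,y$ be as in the theorem; they exist by (2). Choose $\rho<r$ with $\|V\|\le\rho x$ and $\mu\le\rho^2y$.

By (11), the part $n\ge1$ of the series in Lemma 3 converges absolutely in trace norm. Hence $f(D+V)-f(D)$ is trace class, and
$$\operatorname{Tr}\big(f(D+V)-f(D)\big)=\sum_{n\ge1}\frac1n\,\tau(X^n).\tag{17}$$

Consider a word $w$ with $p$ letters $X$ and $l$ letters $Y$. It is a sum of tensors of length $p+2l$ with entries in the finite set $\{V,\delta a_j,\delta b_j\}$. By (11),
$$|\tau(w)|\le C\rho^{-p-2l}\|V\|^p\mu^l\le Cx^py^l .$$
Now treat $X,Y$ as free variables. Let $\mathfrak B$ be the unital Banach algebra of series $\sum_wc_ww$ with finite norm $\sum_w|c_w|x^{p(w)}y^{l(w)}$. The last estimate says that $\tau$ defines a bounded functional on $\mathfrak B$.

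For $0\le t\le1$ we have $\|Z_t\|_{\mathfrak B}\le y+x^2+xy=\theta$, and
$$1-\theta=(1+x)(1-x-y)>0 .$$
By (14), the $k$-th Chern–Simons and Yang–Mills terms are $O(\theta^k)$.

Both $1-tX$ and $1-Z_t=(1-tX)(1-t\bar X)$ are invertible in $\mathfrak B$. Therefore, uniformly in $t\in[0,1]$,
$$\sum_{k\ge1}(1-t\bar X)Z_t^{k-1}=(1-t\bar X)(1-Z_t)^{-1}=(1-tX)^{-1}.$$
Summing (15) gives
$$\sum_{k\ge1}S_k=\int_0^1\tau\big(X(1-tX)^{-1}\big)\,dt=\sum_{n\ge1}\frac1n\,\tau(X^n).$$
Together with (17), this is (1). ∎

## 6. Proof of Theorem B

First suppose that $\dim\mathcal H<\infty$ and that $(\mathrm H_r)$ holds. Write $R=(z-D)^{-1}$. Then
$$T_n(V_1,\dots,V_n)=\frac1{2\pi i}\oint f(z)\,RV_1R\cdots V_nR\,dz,$$
with a contour in $U_r$ around the spectrum. Since $\partial_zR=-R^2$, integration by parts gives the formula, also recorded in [1, 3],
$$\langle V_1,\dots,V_n\rangle=\frac1{2\pi i}\oint f'(z)\operatorname{Tr}(V_1R\cdots V_nR)\,dz .\tag{18}$$
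So we may compute (15) by substituting
$$X(z)=VR,\qquad Y(z)=\sum_j\delta a_j\,R\,\delta b_j\,R$$
and applying $\frac1{2\pi i}\oint f'(z)\operatorname{Tr}(\cdot)\,dz$.

For $p\in\mathcal A$ put $A(p)=p\,dp^*-\frac12d(pp^*)$. This form is Hermitian for the usual convention $(da)^*=-d(a^*)$.

### Part 1

Sufficiency is Theorem A. For necessity, assume that the expansion holds for $(f,\lambda)$.

Given $J\subset\mathbb N$ and $\xi\in\mathbb R$, let $p$ be the matrix unit $e_{12}$ in the blocks $m\in J$, and zero in the other blocks. Take $A=\frac{\xi+1}2A(p)$. In a block $m\in J$ we have $V=(\xi+1)e_{11}$, so the eigenvalue $\lambda_m-1$ moves to $\lambda_m+\xi$.

Let $S_{k,m}(\xi)$ be the contribution of this block to the $k$-th term of (1). It depends only on the derivatives of $f$ of order at most $2k$ at $\lambda_m\pm1$. To compute it, we may replace $f$ by a polynomial with the same derivatives, and then use (15) and (18).

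Put $\zeta=z-\lambda_m$ and $u=(\xi+1)t-1$. As multiples of $e_{11}$,
$$X(z)=\frac{\xi+1}{\zeta+1},\qquad Y(z)=-\frac{2(\xi+1)}{\zeta^2-1},\qquad \bar X(z)=-\frac{\xi+1}{\zeta-1},\qquad Z_t(z)=\frac{u^2-1}{\zeta^2-1}.$$
Also $X(1-t\bar X)\,dt=\frac{\zeta+u}{\zeta^2-1}\,du$. Consequently,
$$S_{k,m}(\xi)=\int_{-1}^{\xi}(P_{k,m}+Q_{k,m}u)\,(u^2-1)^{k-1}\,du\tag{19}$$
for constants $P_{k,m},Q_{k,m}$ independent of $\xi$ and $J$.

Our assumption gives, for all $J$ and $\xi$,
$$\sum_{k\ge1}\sum_{m\in J}S_{k,m}(\xi)=\sum_{m\in J}\big(f(\lambda_m+\xi)-f(\lambda_m-1)\big).\tag{20}$$
The inner sums converge absolutely, because the operators $T_n(V_1,\dots,V_n)$ are trace class. For fixed $\xi$, the complex measures $J\mapsto\sum_{m\in J}S_{k,m}(\xi)$ are therefore bounded in $k$ on each set $J$.

Nikodým's boundedness theorem [12, IV.9.8] states that a family of complex measures which is bounded on each measurable set is bounded in total variation. Hence
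$$\sup_k\sum_m|S_{k,m}(\xi)|<\infty\qquad\text{for every }\xi\in\mathbb R.\tag{21}$$

Fix $\xi>2$. Let $I_k$ and $I_k'$ be the integrals over $[\xi,\xi+1]$ of $(u^2-1)^{k-1}$ and $u(u^2-1)^{k-1}$. Both are at least $(\xi^2-1)^{k-1}$. By (19),
$$\begin{aligned}S_{k,m}(\xi+1)-S_{k,m}(\xi)&=P_{k,m}I_k+Q_{k,m}I_k',\\ S_{k,m}(-\xi)-S_{k,m}(-\xi-1)&=P_{k,m}I_k-Q_{k,m}I_k'.\end{aligned}$$
So (21) implies
$$\sum_m\big(|P_{k,m}|+|Q_{k,m}|\big)\le C_\xi\,(\xi^2-1)^{1-k}.$$
Since $\xi$ is arbitrarily large, the polynomials (19) satisfy
$$\sum_{k,m}\ \sup_{w\in\mathbb C,\ |w|\le\sigma}|S_{k,m}(w)|<\infty\qquad\text{for every }\sigma.\tag{22}$$

Taking $J=\{m\}$ in (20) gives $f(\lambda_m+w)=f(\lambda_m-1)+\sum_kS_{k,m}(w)$ for real $w$. By (22), $f$ extends to an entire function, and this identity holds for all complex $w$. Put $M_\sigma(x)=\sup_{|w|\le\sigma}|f(x+w)|$. Since $f(D)$ is trace class, (22) yields
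$$\sum_mM_\sigma(\lambda_m)<\infty\qquad\text{for every }\sigma.\tag{23}$$
This is equivalent to $(\mathrm H_\infty)$ for the test triple.

### Part 2

Sufficiency was shown in §1.3. Conversely, Part 1 shows that $f$ is entire and that (23) holds whenever $\sum_m(1+|\lambda_m|)^{-s}<\infty$.

Suppose that $(1+|x|)^sM_\sigma(x)$ is unbounded on $\mathbb R$ for some $\sigma$. Choose $x_j$ with
$$(1+|x_j|)^s\ge2^j,\qquad (1+|x_j|)^sM_\sigma(x_j)\ge2^j.$$
Let $\lambda$ list each $x_j$ exactly $\lceil2^{-j}(1+|x_j|)^s\rceil$ times. Then $\sum_m(1+|\lambda_m|)^{-s}\le\sum_j2^{1-j}<\infty$, while $\sum_mM_\sigma(\lambda_m)=\infty$. This contradicts (23), so $f\in\mathcal F^s$.

### Part 3

Let $0<\varepsilon<\mu/v$ and $z_0=r+\varepsilon$. Take
$$\mathcal A=M_3(\mathbb C),\qquad D=\operatorname{diag}(0,\varepsilon,-\varepsilon),\qquad f(z)=-\log(z_0-z).$$
Then $(\mathrm H_r)$ holds. Put
$$A=-\frac{\mu+\varepsilon v}{2\varepsilon^2}\,A(e_{12})-\frac{\mu-\varepsilon v}{2\varepsilon^2}\,A(e_{13}).$$
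Direct computation gives $V=-v\,e_{11}$ and $\sum_j\|\delta a_j\|\|\delta b_j\|=\mu$. As multiples of $e_{11}$,
$$X(z)=-\frac vz,\qquad Y(z)=\frac1{2z}\Big(\frac{\mu+\varepsilon v}{z-\varepsilon}+\frac{\mu-\varepsilon v}{z+\varepsilon}\Big).$$

We have $f'(z)=1/(z_0-z)$. Moving the contour to infinity shows that the integral in (18) is evaluation of the trace at $z_0$.

Put $x=-X(z_0)>0$ and $y=Y(z_0)>0$. As $\varepsilon\to0$, these tend to $v/r$ and $\mu/r^2$. Fix $\varepsilon$ so small that $x+y>1$. By (15),
$$S_k=\int_0^1x\,\big(t(x+y)-1\big)\,\big(ty+t^2x(x+y)\big)^{k-1}\,dt .$$
The function $ty+t^2x(x+y)$ increases strictly from $0$ and equals $1$ at $t_0=1/(x+y)<1$. So the integral over $[0,t_0]$ is bounded in $k$. The integral over $[t_0,1]$ tends to $+\infty$ by monotone convergence. ∎

## 7. Proof of Theorem C

We use normalized cochains on $\mathcal A^+$, meaning that they vanish when $a_j=1$ for some $j\ge1$. The differentials are
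$$b\phi(a_0,\dots,a_{n+1})=\sum_{i=0}^n(-1)^i\phi(\dots,a_ia_{i+1},\dots)+(-1)^{n+1}\phi(a_{n+1}a_0,a_1,\dots,a_n),$$
$$B\phi(a_0,\dots,a_n)=\sum_{i=0}^n(-1)^{ni}\phi(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).$$

For $n\ge1$ and $1\le j\le n$, define $n$-cochains by
$$c_{n,0}=\{\underline{a_0},\delta a_1,\dots,\delta a_n\},\qquad c_{n,j}=\{a_0\delta a_1,\dots,\delta a_j,\underline1,\delta a_{j+1},\dots,\delta a_n\}.$$
Let $c_{0,0}(a)=\operatorname{Tr}(af(D))$ for $a\in\mathcal A$. If $1\notin\mathcal A$, extend it linearly by $c_{0,0}(1)=0$. For $n\ge0$ and $1\le l\le n+1$, put
$$e_{n,l}=B_0c_{n+1,l}=\{\delta a_0,\dots,\delta a_{l-1},\underline1,\delta a_l,\dots,\delta a_n\}.$$
Then $\phi_n=\sum_{j=1}^nc_{n,j}$ and $B_0\phi_{n+1}=\sum_{l=1}^{n+1}e_{n,l}$.

**Lemma 7.** *Let $n$ be even. Then:*

1. *$bc_{n,j}=-c_{n+1,j}$ for even $j$, and $bc_{n,j}=c_{n+1,j+1}$ for odd $j$.*
2. *$be_{n,l}=c_{n+1,l}-c_{n+1,l-1}-e_{n+1,l+1}$ for odd $l$.*
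3. *For $n\ge2$, $Be_{n,l}=0$ and $Bc_{n,j}=(-1)^j\sum_{l=1}^n(-1)^le_{n-1,l}$.*

*Proof.* (1) For $n=0$, Lemma 2 gives
$$\operatorname{Tr}([a_0,a_1]f(D))=-\operatorname{Tr}(a_0[f(D),a_1])=-c_{1,0}(a_0,a_1).$$
Here we use that $\operatorname{Tr}(PQ)=\operatorname{Tr}(QP)$ for bounded $P,Q$ whenever both products are trace class [8, Corollary 3.8].

For $n\ge2$, expand $bc_{n,j}$ by the Leibniz rule. For $1\le i\le n+1$, the element $a_i$ appears undifferentiated in exactly two terms, with opposite signs. For $i=1$ these cancel if $j\ge1$, and they give $-c_{n+1,0}$ by (12) if $j=0$.

For $i\ge2$, combine the two terms by (12), or by (13) when $i=j+1$. They contribute $(-1)^ic_{n+1,j+1}$ if $i\le j+1$, and $(-1)^ic_{n+1,j}$ if $i\ge j+1$. Both contributions occur when $i=j+1$. Thus
$$bc_{n,j}=\sum_{i=2}^{j+1}(-1)^i\,c_{n+1,j+1}+\sum_{i=j+1}^{n+1}(-1)^i\,c_{n+1,j},$$
which proves (1).

(2) In the same way, the terms of $be_{n,l}$ in which one of $a_1,\dots,a_{n+1}$ is undifferentiated sum to
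$$\sum_{i=1}^l(-1)^i\,e_{n+1,l+1}+\sum_{i=l}^{n+1}(-1)^i\,e_{n+1,l}=-e_{n+1,l+1}-e_{n+1,l}.$$
Two terms remain, in which $a_0$ is undifferentiated. The one containing $a_0\delta a_1$ is $c_{n+1,l}$. The one containing $(\delta a_{n+1})a_0$ carries the sign $-1$, and by (12) it equals $-c_{n+1,l-1}+e_{n+1,l}$. Adding these proves (2).

(3) The cochain $e_{n,l}$ vanishes when $a_0=1$, so $Be_{n,l}=0$. Also
$$c_{n,j}(1,a_i,\dots,a_{n-1},a_0,\dots,a_{i-1})=e_{n-1,i+j}(a_0,\dots,a_{n-1}),$$
with $i+j$ read modulo $n$. Multiply by $(-1)^i$ and sum over $i$. ∎

Summing over $1\le j\le2k$ in parts (1) and (3) gives $b\phi_{2k}=B\phi_{2k}=0$.

For $k\ge0$ define
$$\chi_{2k}=\sum_{i=0}^ke_{2k,2i+1}-c_{2k,0}-2\sum_{i=1}^kc_{2k,2i},\qquad \tilde\chi_{2k}=(-1)^k\frac{k!}{(2k+1)!}\,\chi_{2k}.$$
By Lemma 7, for $k\ge1$,
$$b\chi_{2k-2}=\phi_{2k-1}-\sum_{i=1}^ke_{2k-1,2i},\qquad B\chi_{2k}=-(2k+1)\sum_{l=1}^{2k}(-1)^le_{2k-1,l}.$$
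Therefore
$$b\chi_{2k-2}-\frac{1}{2(2k+1)}B\chi_{2k}=\phi_{2k-1}-\frac12\sum_{l=1}^{2k}e_{2k-1,l}=\psi_{2k-1}.$$
Multiplying by $(-1)^{k-1}(k-1)!/(2k-1)!$ gives
$$\tilde\psi_{2k-1}=b\tilde\chi_{2k-2}+B\tilde\chi_{2k}.$$
In particular, $\tilde\psi$ is a $(b,B)$-cocycle.

Now let $r=\infty$. Call $\mathcal B\subset\mathcal A$ *bounded* if $\|\delta a\|$ and each $\nu_\sigma(a)$ are bounded on $\mathcal B$. In the unital case $\|a\|\le\nu_\sigma(a)\le C_\sigma\|a\|$, so these are exactly the bounded sets for the norm $\|a\|+\|\delta a\|$.

Connes' growth condition [10], in the normalization of [1], is as follows. A cochain $(\omega_n)$ is *entire* if, for every bounded $\mathcal B$ and every $\varepsilon>0$,
$$\frac{n!}{\lfloor n/2\rfloor!}\ \sup_{a_i\in\mathcal B\cup\{1\}}|\omega_n(a_0,\dots,a_n)|=O(\varepsilon^n).$$

For $a_i\in\mathcal B\cup\{1\}$, the letters $\delta a_i$ and $a_0\delta a_1$ have operator norm at most some $L\geq1$ independent of $\rho$. For each fixed $\sigma$, their $N$-values are bounded as well, by (6) and submultiplicativity of $\nu_\sigma$. Proposition 4 therefore gives, for every $\rho<\infty$,
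$$|\chi_{2k}(a_0,\dots,a_{2k})|+|\psi_{2k+1}(a_0,\dots,a_{2k+1})|\le C_{\mathcal B,\rho}\,(k+1)^2\,(L/\rho)^{2k}.$$
Both $\tilde\chi_{2k}$ and $\tilde\psi_{2k+1}$ carry the factor $k!/(2k+1)!$, so $\tilde\chi$ and $\tilde\psi$ are entire. ∎

## References

1. T. D. H. van Nuland and W. D. van Suijlekom, *Cyclic cocycles in the spectral action*, J. Noncommut. Geom. 16 (2022), 1103–1135; arXiv:2104.09899.
2. A. Connes and A. H. Chamseddine, *Inner fluctuations of the spectral action*, J. Geom. Phys. 57 (2006), 1–21.
3. T. D. H. van Nuland and W. D. van Suijlekom, *Cyclic cocycles and one-loop corrections in the spectral action*, arXiv:2209.10094.
4. A. Chattopadhyay, C. Pradhan and A. Skripka, *Approximation of the spectral action functional in the case of τ-compact resolvents*, arXiv:2301.09513.
5. A. Skripka, *Asymptotic expansions for trace functionals*, J. Funct. Anal. 266 (2014), 2845–2866.
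6. E.-M. Hekkelman, E. McDonald and T. D. H. van Nuland, *Multiple operator integrals, pseudodifferential calculus, and asymptotic expansions*, arXiv:2404.16338.
7. A. Chattopadhyay, T. D. H. van Nuland and C. Pradhan, *Differentiation, Taylor series, and all order spectral shift functions, for relatively bounded perturbations*, arXiv:2404.18422.
8. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.
9. A. Connes and J. Cuntz, *Quasi homomorphismes, cohomologie cyclique et positivité*, Comm. Math. Phys. 114 (1988), 515–526.
10. A. Connes, *Entire cyclic cohomology of Banach algebras and characters of θ-summable Fredholm modules*, K-Theory 1 (1988), 519–548.
11. E. Getzler and A. Szenes, *On the Chern character of a theta-summable Fredholm module*, J. Funct. Anal. 84 (1989), 343–357.
12. N. Dunford and J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
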